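\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lop}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[$p$-harmonic maps between negatively curved spaces]
{$p$-harmonic maps between negatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ we prove that a quasi-isometric embedding between pinched
Hadamard manifolds is at bounded distance from a $p$-harmonic map. Thus the existence
part of the Schoen Conjecture holds for all $p$-energies. We also show that for large
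$p$, in variable curvature, this map need not be unique.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schoen Conjecture for the $p$-energy and the results}
A map $u:X\to Y$ between Riemannian manifolds is $p$-harmonic, $1<p<\infty$, if it is a
critical point of the energy $\int|du|^p$. The case $p=2$ gives harmonic maps, and
$p=\dim X$ is the case in which the energy is conformally invariant.

Schoen \cite{schoen}, and then Li and Wang \cite{l-w}, conjectured that each
quasiconformal map of $\Sp^{n-1}$ is the boundary map of a unique harmonic
quasi-isometry of $\Hn$. Uniqueness was known early on (see \cite{l-w}). Existence was
proved by Markovic for $n=3$ and $n=2$ \cite{m-1}, \cite{m-2}, and by Lemm and Markovic
for $n\ge3$ \cite{l-m}. Benoist and Hulin extended the result to rank one symmetric
spaces \cite{b-h-1}, and then to coarse embeddings between pinched Hadamard manifolds
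\cite{b-h-2}. (These are the complete simply connected manifolds of dimension at least
two whose curvature lies between two negative constants.) More general targets were
treated by Sidler and Wenger \cite{s-w}, and most recently by Riestenberg and Smillie
\cite{r-s}. All of this work concerns $p=2$, and it leaves the following problem.

\begin{problem}\label{problem}
Let $p\ne2$ and let $f:X\to Y$ be a quasi-isometric embedding between pinched Hadamard
manifolds. Is there a $p$-harmonic map at bounded distance from $f$? Is it unique?
\end{problem}

\begin{remark}
For $p$-harmonic functions the Dirichlet problem at infinity was solved by Pansu
\cite{pansu} and Holopainen \cite{holopainen}. For maps, the direct method applies when
the domain is compact (see \cite{wei}), and so when $f$ is equivariant under a cocompact
group. We know of no general existence result for quasi-isometries when $p\ne2$, even if
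$X=Y=\Hn$ and the boundary map is a diffeomorphism.
\end{remark}

The difficulty is that the proofs for $p=2$ pass through linear potential theory. The
distance from a harmonic map to a point is subharmonic, so it can be averaged against a
Green function, a harmonic measure or a heat kernel that is known in advance. For
$p\ne2$ the relevant operator is $\operatorname{div}(|du|^{p-2}\nabla\,\cdot\,)$, which
is degenerate and depends on the unknown map. The theory of $p$-harmonic functions does
not apply either, because a convex function of a $p$-harmonic map need not be
$p$-subharmonic (Veronelli \cite{veronelli}).

We answer the first question in Problem \ref{problem} under the following weaker
assumptions.

\begin{definition}\label{def-admissible}
Let $A\ge1$. A map $f:X\to Y$ is $A$-admissible if the following holds.
\begin{enumerate}
\item \textbf{Domain}: $X$ is a complete connected manifold of dimension $n\ge2$ with
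$\Ric\ge-A$. Every unit ball has volume at least $1/A$, and
$\int|\varphi|\le A\int|\nabla\varphi|$ for all $\varphi\in C_c^\infty(X)$.
\item \textbf{Target}: $Y$ is a complete simply connected manifold of sectional
curvature at most $-1$.
\item \textbf{Map}: $f$ is $A$-Lipschitz, and for all $y\in Y$ and $r>0$,
\begin{equation}\label{eq-growth}
\vol f^{-1}\big(B(y,r)\big)\le Ae^{Ar}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-main-1}
Let $1<p<\infty$. There is a constant $M_0=M_0(n,p,A)$ such that for every
$A$-admissible $f:X\to Y$ there exists a $p$-harmonic map $u:X\to Y$ with
$$
\sup_X d(u,f)\le M_0 .
$$
The map $u$ is $C^1$ and minimizes the $p$-energy on compact sets. Moreover, every
$p$-harmonic map at bounded distance from $f$ satisfies the same bound.
\end{theorem}

The next theorem is a corollary.

\begin{theorem}\label{thm-main-2}
Let $1<p<\infty$. Every quasi-isometric embedding, and more generally every coarse
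embedding, between pinched Hadamard manifolds is at bounded distance from a $p$-harmonic
map. In particular, every quasiconformal map of $\Sp^{n-1}$ (quasisymmetric if $n=2$)
extends to a $p$-harmonic quasi-isometry of $\Hn$.
\end{theorem}

\begin{remark}
In Sections 2--4 the letter $C$ stands for positive constants that depend only on $n$,
$p$ and $A$. Any further dependence is displayed, as in $C(R)$. Suprema of measurable
functions are essential suprema.
\end{remark}

\subsection{Two $p$-harmonic maps with the same boundary values}
When $p=2$ the map in Theorem \ref{thm-main-2} is unique \cite{b-h-2}. For every $p$ the
energy is convex along geodesic homotopies, so one might expect uniqueness in general.
Nevertheless, the answer to the second question in Problem \ref{problem} is negative.

\begin{theorem}\label{thm-main-3}
For every sufficiently large $p$ there are pinched Hadamard manifolds $X$ and $Y$, and
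two distinct smooth $p$-harmonic quasi-isometries $X\to Y$ at bounded distance from each
other.
\end{theorem}

These examples have variable curvature and large dimension. We do not decide whether
uniqueness holds for $X=Y=\Hn$, or for the remaining values of $p\neq 2$.

\subsection{The main ideas}
We follow the strategy of \cite{m-1}. There, to bound the supremum $M$ of the distance
between a harmonic map and a model map, one moves to a point where $M$ is almost
attained. One then integrates a differential inequality for the distance over a ball
whose radius is large but independent of $M$. Most directions produce a gain that grows
with the radius. The remaining directions are too few to cancel it, and this is
incompatible with the center being an almost maximum. Our version has three ingredients.

\begin{itemize}
\item Let $v$ be the distance from $u$ to a point of $Y$. Although $v$ need not be
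$p$-subharmonic, the negative curvature of $Y$ controls the part of $du$ that is not
seen by $\nabla v$. As a result, $v$ obeys the same integral estimates as a
$p$-subharmonic function, as long as we ignore changes of $v$ smaller than $1$.

\item We replace Green's formula by a comparison lemma. If $v\le g$ near the boundary of
a domain, then the excess of $v$ over $g$ inside is bounded in terms of
$\int|\nabla g|^Q$. Here $g$ satisfies no equation, and we may take $Q$ as large as we
like. So the bad directions are measured by an integral that does not involve $u$.

\item The bad directions are those in which $f$ follows one particular geodesic of $Y$.
We build $g$ from the projection to this geodesic. Its gradient is bounded everywhere,
and is exponentially small away from a thin set.
\end{itemize}

\begin{remark}
Several devices come from other papers. Solving Dirichlet problems on an exhaustion, and
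locating $u$ by Gromov products, is the approach of Benoist and Hulin \cite{b-h-1}.
Testing with a high power, so that a decaying gradient overcomes exponential volume
growth, is a method used for functions by Cheng \cite{cheng} and by Holopainen, Lang and
V\"ah\"akangas \cite{h-l-v}. The iteration and the logarithmic estimate below are
adapted from Moser \cite{moser}. For $p=2$, a Harnack estimate also appears in
\cite{r-s}.
\end{remark}

\subsection{A more detailed outline}
Suppose that $M=\sup d(u,f)$ is very large and is almost attained near $x_0$. Put
$o=f(x_0)$ and $v=d(o,u)$. We first show that $v\ge M-C$ on a set of definite volume
near $x_0$ (Lemma \ref{lemma-set}). Next we show that, seen from $o$, the image under
$u$ of a large ball about $x_0$ lies in the direction of a single point $y_1$ (Lemma
\ref{lemma-direction}). Let $\pi$ be the projection to the segment $[o,y_1]$, measured
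from $o$. On this ball the inequality $d(u,f)\le M$ becomes
$$
v\le M-d(o,f)+2\pi\circ f+C .
$$
So where $d(o,f)=T$, the function $v$ lies below $g=M-T+2\pi\circ f+C$. Near $x_0$ it
exceeds $g$ by $T-C$. The comparison lemma then gives
$$
(T-C)^2\le C\int|\nabla g|^Q\le CT,
$$
which is false for large $T$.

\subsection{Organization of the paper}
Section 2 collects the facts we use and derives the basic differential inequality.
Section 3 turns this inequality into integral estimates. Theorems \ref{thm-main-1} and
\ref{thm-main-2} are proved in Section 4. The examples in Theorem \ref{thm-main-3} are
constructed in the last section, which can be read independently.

\section{Preliminaries}

Throughout Sections 2--4, $f:X\to Y$ is $A$-admissible unless we say otherwise.

\subsection{Inequalities on the domain}
Let $\varphi\in W^{1,p}(X)$ have compact support. Applying the inequality in Definition
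\ref{def-admissible}(1) to $|\varphi|^p$ gives
\begin{equation}\label{eq-poincare}
\|\varphi\|_p\le pA\|\nabla\varphi\|_p .
\end{equation}
The bounds on the Ricci curvature and on the volume of unit balls imply the Sobolev
embedding $W^{1,1}\subset L^{n/(n-1)}$ (see Chapter 3 of \cite{hebey}). In the same way
this gives
\begin{equation}\label{eq-sobolev}
\|\varphi\|_{pn/(n-1)}\le C\big(\|\nabla\varphi\|_p+\|\varphi\|_p\big).
\end{equation}

Almost every pair of points $x,x'$ is joined by a unique minimizing geodesic $[x,x']$.
The segment inequality of Cheeger and Colding (Theorem 2.11 in \cite{c-c}) says that for
concentric balls $B_\rho\subset B_{2\rho}$ and a measurable function $G\ge0$,
\begin{equation}\label{eq-segment}
\int_{B_\rho}\int_{B_\rho}\Big(\int_{[x,x']}G\Big)\,dx\,dx'\le C(\rho)\int_{B_{2\rho}}G .
\end{equation}
By smooth approximation and (\ref{eq-segment}), a function $F\in W^{1,1}(B_{2\rho})$
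satisfies $|F(x)-F(x')|\le\int_{[x,x']}|\nabla F|$ for almost every pair
$x,x'\in B_\rho$.

\subsection{Geometry of the target}
For $o\in Y$ write $d_o=d(o,\cdot)$. By Hessian comparison, away from $o$ we have
\begin{equation}\label{eq-hessian}
\Hess d_o(\zeta,\zeta)\ge|\zeta|^2-\langle\nabla d_o,\zeta\rangle^2 .
\end{equation}
The Gromov product is $(y|y')_o=\frac12\big(d(o,y)+d(o,y')-d(y,y')\big)$. There is a
universal constant $\delta$ such that
\begin{equation}\label{eq-gromov}
(y|y'')_o\ge\min\{(y|y')_o,(y'|y'')_o\}-\delta .
\end{equation}

\begin{lemma}\label{lemma-projection}
Let $\pi(y)$ be the distance from $o$ to the point of the segment $[o,y_1]$ nearest to
$y$. Then
$$
(y|y_1)_o-\log2\le\pi(y)\le d(o,y),
$$
and the local Lipschitz constant of $\pi$ at $y$ is at most $1/\cosh d(y,[o,y_1])$.
\end{lemma}

\begin{proof}
The Lipschitz bound is the standard Jacobi field comparison with the hyperbolic plane.
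It implies $\pi(y)\le d(o,y)$. Let $z$ be the nearest point. The angle at $z$ between
$y$ and $y_1$, when defined, is not acute. Hence
$\cosh d(y,y_1)\ge\cosh d(y,z)\cosh d(z,y_1)$, and so
$$
d(y,y_1)\ge d(y,z)+d(z,y_1)-\log4 .
$$
Combine this with $d(o,y)\le\pi(y)+d(y,z)$ and $d(o,y_1)=\pi(y)+d(z,y_1)$.
\end{proof}

\subsection{The equation and the distance}
We identify $Y$ with a Euclidean space by an exponential map. By a Sobolev map we mean a
map $u:X\to Y$ that is locally bounded and locally $W^{1,p}$ in these coordinates. Our
estimates use very little about the $p$-harmonic equation, and the next definition
records what they use.

\begin{definition}\label{def-solution}
Let $D\subset X$ be open. A Sobolev map $u:X\to Y$ is a solution on $D$ if there is a
measurable field $W$ of symmetric nonnegative endomorphisms of $TX$ such that
\begin{equation}\label{eq-structure}
|du|^p\le\langle du\circ W,du\rangle,\qquad |du\circ W|\le A|du|^{p-1},
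\end{equation}
and such that
\begin{equation}\label{eq-weak}
\int\langle du\circ W,\nabla\xi\rangle=0
\end{equation}
for every bounded, compactly supported $W^{1,p}$ vector field $\xi$ along $u$ that
vanishes almost everywhere outside $D$.
\end{definition}

A $p$-harmonic map is a solution on $X$ with $W=|du|^{p-2}\operatorname{Id}$ (we put
$W=0$ where $du=0$).

Let $u$ be a solution on $D$. Fix $o\in Y$ and set
$$
v=d(o,u),\qquad a=\langle W\nabla v,\nabla v\rangle,\qquad
b=\langle du\circ W,du\rangle-a .
$$
Choose an orthonormal basis $e_i$ with $We_i=w_ie_i$. Then
$$
b=\sum_i w_i\big(|du(e_i)|^2-\langle\nabla d_o,du(e_i)\rangle^2\big).
$$
Together with (\ref{eq-structure}), this shows that almost everywhere on $\{v>0\}$,
\begin{equation}\label{eq-ab}
a,b\ge0,\qquad a+b\ge|du|^p,\qquad |W\nabla v|\le A|du|^{p-1},\qquad |\nabla v|\le|du| .
\end{equation}

The next lemma plays the role that the Schoen--Yau inequality plays in \cite{m-1}.

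\begin{lemma}\label{lemma-distance}
Let $\varphi\ge0$ be a bounded, compactly supported $W^{1,p}$ function that vanishes
almost everywhere on $X\setminus D$ and on $\{v\le1\}$. Then
\begin{equation}\label{eq-basic}
\int\big(\langle W\nabla v,\nabla\varphi\rangle+\varphi\, b\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi=\varphi\,(\nabla d_o)\circ u$ in (\ref{eq-weak}). We have
$$
\langle du\circ W,\nabla\xi\rangle=\langle W\nabla v,\nabla\varphi\rangle
+\varphi\sum_i w_i\Hess d_o\big(du(e_i),du(e_i)\big),
$$
and the last sum is at least $b$ by (\ref{eq-hessian}).
\end{proof}

\section{Integral estimates for the distance}

In this section $u$ is a solution on $D$, the point $o\in Y$ is arbitrary, and
$v=d(o,u)$.

\subsection{Local estimates}

\begin{lemma}\label{lemma-cacc}
Let $\eta\ge0$ be a compactly supported Lipschitz function and let $k\ge1$. Suppose that
$v\le k$ almost everywhere on $\{\eta>0\}\setminus D$. Let $\psi\ge0$ be a Lipschitz
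function on an interval containing the values of $v$ on $\{\eta>0\}$. Assume that
$\psi(t)=0$ for $t\le k$, and that for $t>k$ the function $\psi$ is $C^1$ with
$\psi\le N\psi'$, where $N\ge1$ is a continuous function. Then
$$
\int\eta^p\,\frac{\psi(v)}{N(v)}\,|du|^p\le(pA)^p\int|\nabla\eta|^p\,\psi(v)N(v)^{p-1}.
$$
\end{lemma}

\begin{proof}
Put $\varphi=\eta^p\psi(v)$ in (\ref{eq-basic}). By (\ref{eq-ab}) we have
$\psi'a+\psi b\ge(\psi/N)|du|^p$, so
$$
\int\eta^p\frac{\psi}{N}|du|^p\le pA\int\eta^{p-1}|\nabla\eta|\,\psi\,|du|^{p-1}.
$$
The integrand on the right is the product of
$\big(\eta^p(\psi/N)|du|^p\big)^{1-1/p}$ and $\big(|\nabla\eta|^p\psi N^{p-1}\big)^{1/p}$.
H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lemma-sup}
Let $k\ge1$, and suppose that $v\le k$ almost everywhere on $B(x,2)\setminus D$. Then
the function $S=\max\{1,v-k\}$ satisfies
$$
\sup_{B(x,1)}S\le C\|S\|_{L^p(B(x,2))}.
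$$
\end{lemma}

\begin{proof}
Let $\gamma\ge p$ and let $\eta$ be supported in $B(x,2)$. Apply Lemma \ref{lemma-cacc}
with $\psi=(v-k)_+^{\gamma-p+1}$ and $N=S$. We have $\psi N^{p-1}\le S^\gamma$
everywhere, and $\psi/N=S^{\gamma-p}$ on $\{S>1\}$. Since $\nabla S=0$ almost everywhere
off this set, we get
$$
\int\eta^p|\nabla S^{\gamma/p}|^p\le(\gamma A)^p\int|\nabla\eta|^pS^\gamma .
$$
Let $\gamma_j=p\,(n/(n-1))^j$ and $U_j=B(x,1+2^{-j})$ for $j\ge0$. Take $\eta$ supported
in $U_j$, equal to $1$ on $U_{j+1}$, with $|\nabla\eta|\le2^{j+2}$. Then
(\ref{eq-sobolev}) gives
$$
\|S\|_{L^{\gamma_{j+1}}(U_{j+1})}\le(C2^j\gamma_j)^{p/\gamma_j}\|S\|_{L^{\gamma_j}(U_j)} .
$$
The product of the factors $(C2^j\gamma_j)^{p/\gamma_j}$ converges, and the lemma
follows.
\end{proof}

\subsection{A substitute for Green's formula}
It is essential that the constant in the next lemma does not depend on $\Omega$.

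\begin{lemma}\label{lemma-comparison}
Let $\Omega\subset D$ be a bounded open set, and let $g\ge1$ be a Lipschitz function on
$\Omega$ with $|\nabla g|\le2A$. Suppose that $v\le g$ almost everywhere outside a
compact subset of $\Omega$. Then for every $Q\ge1$,
$$
\int_{\Omega\cap\{v-g\ge1\}}(v-g)^2\le C(Q)\int_\Omega|\nabla g|^Q .
$$
\end{lemma}

\begin{proof}
In this proof constants may depend on $Q$. Let $s=(v-g)_+$ on $\Omega$ and $s=0$
elsewhere. This is a bounded $W^{1,p}$ function with compact support. Set
$$
\lambda=\min\{1,s\},\qquad q=p+2Q .
$$
All integrals below are over $\{s>0\}$. Taking $\varphi=s^q$ in (\ref{eq-basic}) gives
$$
\int\big(qs^{q-1}a+s^qb\big)\le q\int s^{q-1}\langle W\nabla v,\nabla g\rangle .
$$
By (\ref{eq-ab}),
$$
\int s^{q-1}\lambda|du|^p\le qA\int s^{q-1}|du|^{p-1}|\nabla g| .
$$
By H\"older's inequality the left side is at most $(qA)^pI$, where
$$
I=\int s^{q-1}\lambda^{1-p}|\nabla g|^p .
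$$
Note that $I$ is finite because $q>p$. Since $|\nabla s|\le|du|+|\nabla g|$ and
$\lambda\le\lambda^{1-p}$, we obtain
$$
\int s^{q-1}\lambda|\nabla s|^p\le CI .
$$
The function $\Theta=(s^{q+p-1}\lambda)^{1/p}$ has compact support and satisfies
$|\nabla\Theta|^p\le Cs^{q-1}\lambda|\nabla s|^p$. So (\ref{eq-poincare}) yields a
constant $C_1$ such that
\begin{equation}\label{eq-theta}
\int\Theta^p\le C_1I=C_1\int\Theta^p\Big(\frac{|\nabla g|}{s\lambda}\Big)^p .
\end{equation}

The set where $(s\lambda)^p\ge2C_1|\nabla g|^p$ contributes at most
$\frac12\int\Theta^p$ to the right side of (\ref{eq-theta}). On the complementary set we
have $s\lambda\le C|\nabla g|\le C$. There $s\le C$, hence $s\le C\lambda$, and hence
$s^2\le C|\nabla g|$. So on that set the integrand of $I$ is at most
$$
Cs^{q-p}=Cs^{2Q}\le C|\nabla g|^Q .
$$
We conclude that $\int\Theta^p\le C\int_\Omega|\nabla g|^Q$. Finally, $\Theta^p\ge s^2$
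where $s\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm-main-1}}

The theorem follows from the next estimate, which applies both to entire solutions and
to solutions of Dirichlet problems.

\begin{theorem}\label{thm-estimate}
Let $D\subset X$ be an open set whose complement is a (possibly empty) union of closed
unit balls. Let $u$ be a solution on $D$ with $u=f$ almost everywhere outside $D$. If
$M=\sup d(u,f)$ is finite, then $M\le M_0(n,p,A)$.
\end{theorem}

We prove this in the next four subsections.

\subsection{Moving to an almost maximum}
Choose $x_0\in X$ such that $\sup_{B(x_0,1)}d(u,f)>M-1$. From now on
$$
o=f(x_0),\qquad v=d(o,u),\qquad B_r=B(x_0,r).
$$
Since $f$ is $A$-Lipschitz, for every $r>0$ we have
\begin{equation}\label{eq-v}
\sup_{B_1}v\ge M-1-A,\qquad \sup_{B_r}v\le M+Ar,
\end{equation}
and $v\le Ar$ almost everywhere on $B_r\setminus D$.

\begin{lemma}\label{lemma-set}
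There are constants $H\ge1$ and $c_0>0$, depending only on $n,p,A$, such that if
$M\ge H+2A$ then the set
$$
E=\{x\in B_2:\,v(x)>M-H\}
$$
has volume at least $c_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma-sup} with $k=M-H\ge2A$. We have $S=1$ on $B_2\setminus E$ and
$S\le H+2A$ on $E$. Also $\vol B_2\le C$. So (\ref{eq-v}) gives
$$
H-1-A\le C+C(H+2A)(\vol E)^{1/p},
$$
where $C$ does not depend on $H$. Take $H=C+A+2$.
\end{proof}

\subsection{The map $u$ stays in one direction}

\begin{lemma}\label{lemma-direction}
For every $R\ge2$ there is $M_1=M_1(n,p,A,R)\ge H+2A$ with the following property. If
$M\ge M_1$, then $B_R\subset D$, and there is a point $y_1\in Y$ such that
$$
d(o,y_1)\ge M-H,\qquad \sup_{B_R}d(y_1,u)\le\frac M2 .
$$
\end{lemma}

\begin{proof}
We may assume $M\ge\max\{16,H+2A\}$. Put
$$
\rho=R+4,\qquad m=M+A(2\rho+1)+1,\qquad t=m-v .
$$
By (\ref{eq-v}), $t\ge1$ almost everywhere on $B_{2\rho+1}$. Apply Lemma
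\ref{lemma-cacc} with
$$
k=m-\frac M2,\qquad \psi=\big(t^{1-p}-(M/2)^{1-p}\big)_+,\qquad N=\frac{p}{p-1}\,t,
$$
and with a $1$-Lipschitz function $\eta$ that equals $1$ on $B_{2\rho}$ and $0$ outside
$B_{2\rho+1}$. The hypotheses hold because $k\ge A(2\rho+1)$ and
$d\psi/dv=(p-1)t^{-p}$ for $v>k$. We have $\psi N^{p-1}\le C$ everywhere, and
$\psi\ge(1-2^{1-p})t^{1-p}$ where $t\le M/4$. Therefore
\begin{equation}\label{eq-log}
\int_{B_{2\rho}\cap\{t\le M/4\}}\frac{|du|^p}{t^p}\le C(R).
\end{equation}

For $y\in Y$ consider the nonnegative function
$$
F_y=\log\min\{t+d(y,u),\,M/4\}
$$
on $B_{2\rho}$. Let $G=2|du|/t$ on $\{t\le M/4\}$ and $G=0$ elsewhere. Then
$|\nabla F_y|\le G$ for every $y$, and $\int_{B_{2\rho}}G\le C(R)$ by (\ref{eq-log}).
Since $F_y$ is continuous in $y$, a supremum over $y$ can be taken over a countable
dense set. So (\ref{eq-segment}) gives
$$
\int_{B_\rho}\int_{B_\rho}\sup_{y\in Y}|F_y(x)-F_y(x')|\,dx'\,dx\le C(R).
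$$
By Lemma \ref{lemma-set} there is a point $x=x_1\in E$, with $t(x_1)\ge1$, at which the
inner integral is at most $C(R)$. Let $y_1=u(x_1)$. Then $M-H\le d(o,y_1)\le m$, and
$$
F_{y_1}(x_1)\le\log t(x_1)\le\log(m-M+H)\le C(R).
$$
Hence $\int_{B_\rho}F_{y_1}\le C(R)$. On the set
$$
Z=\{x\in B_\rho:\,d(y_1,u(x))>\sqrt M\}
$$
we have $F_{y_1}\ge\frac12\log M$. It follows that
\begin{equation}\label{eq-Z}
\vol Z\le\frac{C(R)}{\log M}.
\end{equation}

Almost everywhere on $B_\rho\setminus D$ we have $d(y_1,u)\ge M-H-A\rho$, which exceeds
$\sqrt M$ when $M$ is large. So (\ref{eq-Z}) shows that $\vol(B_\rho\setminus D)<1/A$
for large $M$. A point of $B_{R+2}\setminus D$ would lie in a unit ball contained in
$B_\rho\setminus D$, and such a ball has volume at least $1/A$. Thus
$B_{R+2}\subset D$.

We may now apply Lemma \ref{lemma-sup}, with $k=1$ and with $y_1$ in place of $o$, on
each ball $B(x,2)$ with $x\in B_R$. Since $d(y_1,u)\le2m$ on $B_\rho$, we get
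$$
\sup_{B_R}d(y_1,u)\le C\sqrt M+Cm\,(\vol Z)^{1/p}.
$$
By (\ref{eq-Z}), this is at most $M/2$ when $M$ is large.
\end{proof}

\subsection{The comparison function}
Let $T>2A$ be an integer, to be chosen below. Let $\Omega$ be the component of the open
set $\{d(o,f)<T\}$ that contains $x_0$. Then $B_2\subset\Omega$.

Suppose that $\Omega$ contains a point at distance $2j$ from $x_0$. Being connected, it
then contains the centers of $j+1$ disjoint unit balls. These balls lie in
$f^{-1}(B(o,T+A))$, so $j+1\le A^2e^{A(T+A)}$ by (\ref{eq-growth}). Hence
$\Omega\subset B_R$ for some $R=R(A,T)\ge2$.

\begin{lemma}\label{lemma-g}
There are constants $C_2$ and $C_3$, depending only on $n,p,A$, with the following
property. If
\begin{equation}\label{eq-large}
M\ge\max\{M_1(n,p,A,R),\,2(T+H)\},
\end{equation}
then there is a function $g$ such that $\Omega$ and $g$ satisfy the hypotheses of Lemma
\ref{lemma-comparison}, and
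$$
v-g\ge T-C_2\ \text{ on }E,\qquad \int_\Omega|\nabla g|^{A+1}\le C_3T .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-direction} we have $\Omega\subset D$. Let $y_1$ be the point given
by that lemma, and let $\pi$ be as in Lemma \ref{lemma-projection}. Almost everywhere on
$\Omega$,
$$
(u|y_1)_o\ge d(o,y_1)-d(y_1,u)\ge\frac M2-H\ge T\ge d(o,f)\ge(f|u)_o .
$$
So (\ref{eq-gromov}) and Lemma \ref{lemma-projection} give
$$
(f|u)_o\le(f|y_1)_o+\delta\le\pi\circ f+\delta+\log2 .
$$
Put $c_1=2\delta+2\log2$. Since $v+d(o,f)-2(f|u)_o=d(u,f)\le M$, we obtain
\begin{equation}\label{eq-main}
v\le M-d(o,f)+2\pi\circ f+c_1\quad\text{almost everywhere on }\Omega .
\end{equation}
Define
$$
g=M-T+2\pi\circ f+c_1+1 .
$$
Then $g\ge1$ and $|\nabla g|\le2A$. By (\ref{eq-main}), $v\le g$ almost everywhere
outside the compact set $\{x\in\Omega:\,d(o,f(x))\le T-1\}$. On $E$ we have
$\pi\circ f\le2A$ and $v>M-H$. So $v-g\ge T-C_2$ there, with $C_2=H+4A+c_1+1$.

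It remains to estimate the gradient. For $j=0,\dots,T$ let $z_j$ be the point of
$[o,y_1]$ at distance $j$ from $o$. If $x\in\Omega$, then $\pi(f(x))<T$, so the
projection of $f(x)$ is within distance $1$ of some $z_j$. Lemma \ref{lemma-projection}
gives
$$
|\nabla g|^{A+1}\le C\sum_{j=0}^Te^{-(A+1)d(f,z_j)}\quad\text{almost everywhere on }\Omega .
$$
By (\ref{eq-growth}), the integral over $X$ of each term in the sum is at most
$$
\sum_{i\ge0}e^{-(A+1)i}\,Ae^{A(i+1)}\le C .
$$
There are $T+1$ terms, and the lemma follows.
\end{proof}

\subsection{The endgame: a proof of Theorem \ref{thm-estimate}}
Let $C_4$ be the constant from Lemma \ref{lemma-comparison} for $Q=A+1$. Fix an integer
$T>\max\{2A,C_2+1\}$ such that
$$
c_0(T-C_2)^2>C_4C_3T .
$$
Then $T$, and therefore $R$, depends only on $n,p,A$. If (\ref{eq-large}) held, Lemmas
\ref{lemma-set}, \ref{lemma-g} and \ref{lemma-comparison} would give
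$$
c_0(T-C_2)^2\le\int_E(v-g)^2\le C_4\int_\Omega|\nabla g|^{A+1}\le C_4C_3T,
$$
contrary to the choice of $T$. So $M$ is smaller than the right side of
(\ref{eq-large}), which we take as $M_0$. \qed

\subsection{Existence}
The last assertion of Theorem \ref{thm-main-1} is the case $D=X$ of Theorem
\ref{thm-estimate}. To construct $u$, fix $x_*\in X$ and let
$$
D_j=\{x\in X:\,d(x,X\setminus B(x_*,j))>1\}.
$$
The manifold $X$ is not compact, by (\ref{eq-poincare}). The sets $D_j$ are bounded and
open, they exhaust $X$, and their complements are unions of closed unit balls.

Minimize $\int_{D_j}|du|^p$ over the Sobolev maps that equal $f$ almost everywhere
outside $D_j$. The projection onto a closed ball of $Y$ containing $f(B(x_*,j))$ is
$1$-Lipschitz, so we may choose a minimizing sequence that is uniformly bounded on
$D_j$. The integrand is convex in $du$, so the direct method gives a minimizer $u_j$.
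The variations $\exp_{u_j}(\epsilon\xi)$ show that $u_j$ is a solution on $D_j$, with
$W=|du_j|^{p-2}\operatorname{Id}$. By Theorem \ref{thm-estimate},
$$
\sup d(u_j,f)\le M_0\quad\text{for every }j .
$$

Thus on a given ball of $X$ all the maps $u_j$ take values in one compact set. Choose
$o$ at distance at least $2$ from this set, and apply Lemma \ref{lemma-cacc} with $k=1$
and $\psi=N=v-1$. This shows that the energies of the $u_j$ are locally uniformly
bounded. After passing to a subsequence, $u_j\to u$ weakly in $W^{1,p}_{loc}$, strongly
in $L^p_{loc}$ and almost everywhere. We may also assume that the measures
$(|du_j|^p+|du|^p)\vol$ converge weakly to a Radon measure $\nu$. Clearly
$d(u,f)\le M_0$.

We check that $u$ is minimizing. Let $u'$ be a Sobolev map that agrees with $u$ outside
$U=B(x_*,r)$. After increasing $r$, we may assume that the sphere of radius $r$ is
$\nu$-null. Let $\Sigma_\epsilon=\{r\le d(x_*,\cdot)\le r+\epsilon\}$, where
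$0<\epsilon<1$. Let $\eta$ be an $\epsilon^{-1}$-Lipschitz cutoff function that equals
$1$ on $U$ and $0$ outside $U\cup\Sigma_\epsilon$. For large $j$, compare $u_j$ with the
map $\eta u'+(1-\eta)u_j$, formed in our coordinates on $Y$. This gives
$$
\int_U|du_j|^p\le\int_U|du'|^p
+C'\int_{\Sigma_\epsilon}\big(|du_j|^p+|du|^p+\epsilon^{-p}|u-u_j|^p\big),
$$
where $C'$ is independent of $j$ and $\epsilon$. Letting $j\to\infty$, we get
$\int_U|du|^p\le\int_U|du'|^p+C'\nu(\Sigma_\epsilon)$. The last term tends to $0$ with
$\epsilon$. So $u$ minimizes the energy on compact sets, and in particular it is
$p$-harmonic.

Finally we recall the regularity theory of Hardt--Lin \cite{h-l} and Luckhaus
\cite{luckhaus} (see also \cite{wei}). It says that a locally bounded minimizer of the
$p$-energy is locally $C^{1,\alpha}$, provided that every minimizing tangent map into
the target is constant. A tangent map restricts to a bounded weakly $p$-harmonic map $h$
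from a sphere to $Y$. The Hessian of $d_o^2/2$ dominates the metric of $Y$, so testing
the equation of $h$ with the gradient of this function gives $\int|dh|^p\le0$. Hence $h$
is constant and $u$ is $C^1$. This completes the proof of Theorem \ref{thm-main-1}.
\qed

\begin{remark}
Theorem \ref{thm-estimate} uses no regularity theory and applies to every system of the
form (\ref{eq-structure}), (\ref{eq-weak}). For example, it applies to critical points
of the Schatten energies $\int\tr\big((du^*du)^{p/2}\big)$ studied by Daskalopoulos and
Uhlenbeck \cite{d-u}. There $W$ is a constant multiple of $(du^*du)^{p/2-1}$, taken to
be zero on $\ker du$.
\end{remark}

\subsection{The proof of Theorem \ref{thm-main-2}}
A map $f$ is a coarse embedding if
$$
\phi_1(d(x,x'))\le d(f(x),f(x'))\le\phi_2(d(x,x'))
$$
for two nondecreasing unbounded functions $\phi_1,\phi_2$. It is a quasi-isometric
embedding if these functions can be taken affine. A coarse embedding between pinched
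Hadamard manifolds is at bounded distance from a Lipschitz one, obtained by taking
centers of mass (see Section 2 of \cite{b-h-2} or of \cite{r-s}). So assume that $f$ is
Lipschitz. Rescaling $Y$ does not change the equation, so we may also assume that its
curvature is at most $-1$.

The manifold $X$ satisfies condition (1) of Definition \ref{def-admissible} for some
$A$. Indeed, its unit balls have at least the Euclidean volume. The Laplacian of a
Busemann function is bounded below by a positive constant, and integrating it against
$|\varphi|$ gives the required inequality.

The preimages under $f$ of unit balls have uniformly bounded diameter, and therefore
uniformly bounded volume. Since the curvature of $Y$ is bounded below, the number of
unit balls needed to cover $B(y,r)$ grows at most exponentially in $r$, uniformly in
$y$. This gives (\ref{eq-growth}). So $f$ is $A$-admissible for some $A$, and Theorem
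\ref{thm-main-1} applies.

For the last statement, recall that a quasiconformal map of $\Sp^{n-1}$ is the boundary
map of a quasi-isometry of $\Hn$ (see \cite{l-w}). A map at bounded distance from that
quasi-isometry is a quasi-isometry with the same boundary map. \qed

\section{Constructing two $p$-harmonic quasi-isometries}

We prove Theorem \ref{thm-main-3}. The notation in this section is independent of the
previous ones.

\subsection{Reduction to an ordinary differential equation}
Let $a_1,a_2$ be smooth positive functions on $\R$ such that, for some $P,\omega>0$,
\begin{equation}\label{eq-a}
a_i'>0,\quad a_i''>0,\quad a_1(r+P)=e^{\omega}a_1(r),\quad a_2(r+P)=e^{3\omega}a_2(r).
\end{equation}
Put $\alpha_i=a_i'/a_i$. Let $X_k$ and $Y_k$ be the space $\R\times\R^k\times\R^k$ with
the complete metrics
$$
dr^2+a_1(r)^2|dx_1|^2+a_2(r)^2|dx_2|^2,\qquad ds^2+e^{2s}|dy_1|^2+e^{6s}|dy_2|^2,
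$$
respectively. The curvature operator of $X_k$ is diagonal in the coordinate planes, and
their sectional curvatures are $-a_i''/a_i$ and $-\alpha_i\alpha_j$. These functions are
negative and periodic, so $X_k$ is a pinched Hadamard manifold. The same holds for
$Y_k$.

Call a smooth function $s(r)$ a profile if $s(r+P)=s(r)+\omega$. Given $c>0$ and a
profile $s$, define
$$
u_s(r,x_1,x_2)=(s(r),cx_1,cx_2).
$$
The profile $\omega r/P$ gives a bi-Lipschitz diffeomorphism $X_k\to Y_k$, and any two
profiles differ by a bounded function. So for fixed $c$ the maps $u_s$ are
quasi-isometries at bounded distance from each other.

We have $|du_s|^2=s'^2+kc^2V$, where
$$
V(s,r)=\frac{e^{2s}}{a_1(r)^2}+\frac{e^{6s}}{a_2(r)^2}.
$$
The $y_1$ and $y_2$ components of the $p$-harmonic equation hold automatically. With
$w=(a_1a_2)^k|du_s|^{p-2}$, the remaining component is $(ws')'=\frac12kc^2wV_s$. Here
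the subscript denotes a partial derivative, and a prime denotes the total derivative in
$r$. Write $p=2+\beta k$ and divide by $kw$. The equation becomes
$\Lop_{k,\beta}(s)=0$, where
$$
\Lop_{k,\beta}(s)=\frac{s''}{k}
+s'\Big(\alpha_1+\alpha_2+\frac\beta2\Big(\log\Big(V+\frac{s'^2}{kc^2}\Big)\Big)'\Big)
-\frac{c^2}{2}V_s .
$$

\begin{lemma}\label{lemma-ode}
Let $\beta>0$, and let $s_-<s_+$ be profiles with
$\Lop_{k,\beta}(s_-)>0>\Lop_{k,\beta}(s_+)$. Then there is a profile $s$ with
$s_-\le s\le s_+$ and $\Lop_{k,\beta}(s)=0$.
\end{lemma}

\begin{proof}
We use the classical theorem on lower and upper solutions (see Chapter I of \cite{d-h}).
Let $F(r,z,z')$ be smooth and $P$-periodic in $r$. Let $z_-\le z_+$ be smooth
$P$-periodic functions with $z_-''\ge F(r,z_-,z_-')$ and $z_+''\le F(r,z_+,z_+')$. Assume
that $|F|\le C(1+|z'|)$ whenever $z_-(r)\le z\le z_+(r)$. The theorem states that
$z''=F$ then has a $P$-periodic solution between $z_-$ and $z_+$.

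The coefficient of $s''$ in $\Lop_{k,\beta}$ is $1/k+\beta s'^2/(kc^2V+s'^2)\ge1/k$. The
other terms add up to
$$
(\alpha_1+\alpha_2)s'+\frac\beta2\,\frac{s'(V_ss'+V_r)}{V+s'^2/(kc^2)}-\frac{c^2}2V_s,
$$
which grows at most linearly in $s'$. Since $V(s+\omega,r+P)=V(s,r)$, the theorem
applies to $z=s-\omega r/P$.
\end{proof}

\subsection{The choice of the metric}
When $\beta$ is large we expect $V$ to be almost constant along a solution. For
$\ell>0$, let $s_\ell$ be the profile defined by $V(s_\ell(r),r)=\ell$. It increases
with $\ell$, and $s_\ell'=-V_r/V_s>0$. Write the two terms of $V$ along $s_\ell$ as
$\ell\theta_1$ and $\ell\theta_2$. The positive functions $\theta_i$ are determined by
\begin{equation}\label{eq-weights}
\theta_1+\theta_2=1,\qquad \theta_2=\ell^2\theta_1^3\,a_1^6/a_2^2 .
\end{equation}
Define
\begin{equation}\label{eq-Psi}
\Psi(\ell)=\int_0^P\frac{V_s(s_\ell,r)}{2s_\ell'}\,dr
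=\ell\int_0^P\frac{(\theta_1+3\theta_2)^2}{\theta_1\alpha_1+\theta_2\alpha_2}\,dr .
\end{equation}
For fixed $a_1,a_2$, the ratio $\Psi(\ell)/\ell$ lies between two positive constants.
However, $\Psi$ need not be monotone.

\begin{lemma}\label{lemma-Psi}
There are smooth functions $a_1,a_2$ satisfying (\ref{eq-a}) for which
$\Psi(1)>\Psi(2)$.
\end{lemma}

\begin{proof}
We first construct piecewise smooth functions. Fix $\tau>0$, and let $P$ be large
compared to $\tau$. Define $P$-periodic functions $\alpha_i$ by setting, on the interval
$[\tau-P,\tau)$,
$$
\alpha_1(r)=\frac1P\coth\Big(\frac{r-\tau+P}{P}+\epsilon\Big),\qquad
\frac1{\alpha_2(r)}=
\begin{cases}
\max\{\frac1P,\frac16+\frac r2\}, & r\le0,\\[2pt]
\frac16, & r\ge0 .
\end{cases}
$$
Over one period, $\int\alpha_1=\log\big(\sinh(1+\epsilon)/\sinh\epsilon\big)$ and
$\int\alpha_2\ge P(P-\tau-1)$. So for large $P$ we can choose $0<\epsilon\le1/P$ such
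that $\int\alpha_2=3\int\alpha_1$. Let $\omega=\int\alpha_1$ and
$a_i(r)=\exp\int_0^r\alpha_i$.

On the smooth pieces we have $\alpha_1'+\alpha_1^2=P^{-2}$ and
$\alpha_2'+\alpha_2^2\ge\alpha_2^2/2\ge18$. The only discontinuities are at
$r\equiv\tau$ modulo $P$, where both functions jump upwards. Hence $a_i''\ge P^{-2}a_i$
in the sense of distributions.

Let $\ell\in\{1,2\}$. We estimate the last integral in (\ref{eq-Psi}), taken over the
period $[\tau-P,\tau]$, in three parts.

On $[\tau-P,\tau-P+1]$ we have $\alpha_1\ge1/2$ and $\alpha_2\ge6$. This part is at most
$18$.

On $[\tau-P+1,0]$ we have $\alpha_1\le2\le\alpha_2/3$. So $a_2/a_1^3$ is nondecreasing
there, and it equals $1$ at $r=0$. By (\ref{eq-weights}) we get $\theta_2\ge\theta_1^3$,
which forces $\theta_2\ge1/4$. This part is at most $36\int dr/\alpha_2\le38$.

On $[0,\tau]$ we have $a_2=e^{6r}$, while $\alpha_1\to0$ and $a_1\to1$ uniformly as
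$P\to\infty$. So this part converges to
$$
\int_0^\tau\frac{(\theta_1+3\theta_2)^2}{6\theta_2}\,dr,\qquad\text{where }\
\theta_1+\theta_2=1,\quad\theta_2=\ell^2\theta_1^3e^{-12r}.
$$
As $r\to\infty$ we have $\theta_1\to1$. Hence this integral is asymptotic to
$e^{12\tau}/(72\ell^2)$ as $\tau\to\infty$.

Thus by choosing first $\tau$ and then $P$ large, we can make
$72e^{-12\tau}\Psi(\ell)$ as close as we like to $1/\ell$, for both $\ell=1$ and
$\ell=2$. In particular we can arrange that $\Psi(1)>\Psi(2)$.

Finally, convolve $a_1$ and $a_2$ with a nonnegative mollifier. This preserves the two
periodicity relations, the inequality $a_i''\ge P^{-2}a_i$, and the positive upper and
lower bounds on $\alpha_i$. As the mollifier concentrates, the $a_i$ converge locally
uniformly and the $\alpha_i$ converge almost everywhere. By dominated convergence, the
inequality $\Psi(1)>\Psi(2)$ persists.
\end{proof}

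\subsection{The proof of Theorem \ref{thm-main-3}}
Fix $a_1,a_2$ as in Lemma \ref{lemma-Psi}, and choose $c$ such that
$c^2\Psi(2)<4\omega<c^2\Psi(1)$. Set
$$
\mu(\ell)=\frac{4\omega-c^2\Psi(\ell)}{P}.
$$
Take $\ell_1<1$ small, $\ell_2=1$, $\ell_3=2$, and $\ell_4>2$ large. Then
$$
\mu(\ell_1)>0,\qquad \mu(\ell_2)<0,\qquad \mu(\ell_3)>0,\qquad \mu(\ell_4)<0 .
$$

Since $\int_0^P(\alpha_1+\alpha_2)=4\omega$, for each $i=1,\dots,4$ there is a smooth
$P$-periodic function $\chi_i$ with
$$
\chi_i'=\frac{c^2V_s(s_{\ell_i},r)}{2s_{\ell_i}'}-\alpha_1-\alpha_2+\mu(\ell_i).
$$
Define the profile $\sigma_i=\sigma_{i,\beta}$ by
$V(\sigma_i(r),r)=\ell_ie^{2\chi_i(r)/\beta}$. Along $\sigma_i$ we have
$\frac\beta2(\log V)'=\chi_i'$. Therefore
\begin{equation}\label{eq-limit}
\lim_{k\to\infty}\Lop_{k,\beta}(\sigma_i)
=\sigma_i'\,(\alpha_1+\alpha_2+\chi_i')-\frac{c^2}2V_s(\sigma_i,r),
\end{equation}
uniformly in $r$ and in $\beta$ ranging over a compact subset of $(0,\infty)$.

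As $\beta\to\infty$, the profile $\sigma_i$ converges to $s_{\ell_i}$ with all its
derivatives. So the right side of (\ref{eq-limit}) converges uniformly to
$\mu(\ell_i)s_{\ell_i}'$. Hence there are $\beta_0$ and $k_0$ such that for
$\beta\in[\beta_0,2\beta_0]$ and $k\ge k_0$ we have
$$
\sigma_1<\sigma_2<\sigma_3<\sigma_4,
$$
and $\Lop_{k,\beta}(\sigma_i)$ has everywhere the sign of $\mu(\ell_i)$.

Every sufficiently large $p$ can be written as $2+\beta k$ with such $\beta$ and $k$.
Lemma \ref{lemma-ode} gives one solution between $\sigma_1$ and $\sigma_2$, and another
between $\sigma_3$ and $\sigma_4$. The corresponding maps $X_k\to Y_k$ are distinct
smooth $p$-harmonic quasi-isometries at bounded distance from each other. \qed

\end{document}
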